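\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Ho}{\mathrm{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\level}{level}
\DeclareMathOperator{\cchar}{char}
\DeclareMathOperator{\wt}{wt}

\title[Almost formality for smooth DG algebras and bimodules]{Almost formality for smooth DG algebras and their bimodules}
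\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 16E45; secondary: 16E40, 18G40, 18G80}
\keywords{Differential graded algebras; differential graded bimodules; $A_\infty$-structures; almost formality; homological smoothness; level}

\begin{document}

\begin{abstract}
Jasso and Muro showed that a differential graded bimodule, or an algebra-bimodule pair, is determined by its cohomology and its universal Massey product if a diagonal in the third page of a spectral sequence vanishes. We allow each term of this diagonal to die on a later page of its own, and we prove that the weaker hypothesis holds automatically for perfect bimodules and for homologically smooth algebras. A bimodule that is built from free ones in $\ell$ steps is determined by the operations $m_2,\dots,m_{\ell+1}$ of its minimal model. The same is true, in characteristic $0$, of an algebra whose diagonal bimodule is built in $\ell$ steps. Both bounds are optimal. In characteristic $p$ the bound for algebras is $\lceil p\ell/(p-1)\rceil$; over finite fields it is attained for every $\ell$ if $p=2$, and for infinitely many $\ell$ if $p$ is odd. This makes a finiteness theorem of To\"en effective and frees it from its properness hypothesis. It also follows that every bimodule over a smooth algebra is almost formal.
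\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\kk$ be a field. A minimal model of a differential graded (DG) algebra or bimodule is an infinite sequence of operations $m_2,m_3,\dots$ on its cohomology. An \emph{almost formality} theorem, in the sense of Jasso and Muro \cite{JM25a}, gives conditions under which finitely many of them determine the quasi-isomorphism type. In this article we weaken the vanishing hypotheses in their theorems. We then deduce almost formality theorems that have no vanishing hypothesis and that apply to all homologically smooth DG algebras and to all DG bimodules over them.

\subsection{Almost formality theorems beyond the third page}

We treat three kinds of objects in parallel:
\begin{description}
\item[(Alg)] a DG algebra $A$;
\item[(Bim)] a DG bimodule $M$ over a fixed DG algebra $A$;
\item[(Pair)] a pair $(A,M)$ in which both members may vary.
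\end{description}
Such an object is \emph{$N$-determined} if every minimal $A_\infty$-structure of the same kind that shares the operations $m_2,\dots,m_N$ with a minimal model of the object is gauge $A_\infty$-isomorphic to that model. In particular, these operations then determine the object up to quasi-isomorphism.

Put $H=\Ho(A)$ and $K=\Ho(M)$. In each case there is a cochain complex of Hochschild type, filtered by arity. We only need one diagonal of its spectral sequence, whose term of arity $n$ on the $r$-th page we denote by $E_r^n$. For $n\geq3$, the term $E_2^n$ is, respectively,
\[
\HH^{n,2-n}(H),\qquad \Ext_{H^e}^{n-1,2-n}(K,K),\qquad \HH^{n,2-n}(H\,|\,K),
\]
the last group being the bimodule Hochschild cohomology of \cite{JM25a}. The second differential is the bracket with the universal Massey product, which is the class of $m_3$. Thus, for $n\geq4$, the terms $E_3^n$ are the Hochschild--Massey cohomology groups of \cite{JM25a} and their bimodule variants. In this notation, the almost formality theorems of that article read as follows.

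\begin{theorem}[{\cite[Section~5.2]{JM25a}, and \cite[Theorem~B]{JKM22} for algebras}]\label{intro:JM}
If $E_3^n=0$ for all $n>3$, then the object is $3$-determined.\footnote{In characteristic $2$, for algebras and pairs, the term $E_3^4$ must be modified by a quadratic map. See Remark~\ref{rmk:recover}.}
\end{theorem}

Our first result removes the restriction to the third page.

\begin{theorem}[Theorem~\ref{thm:pages}]\label{intro:pages}
Let $N\geq2$. Suppose that there are integers $1\leq r_n\leq n-1$, for $n>N$, such that
\[
E_{r_n}^n=0\qquad\text{and}\qquad n-r_n\longrightarrow\infty.
\]
For algebras and pairs in characteristic $p>0$, suppose also that $p(n-r_n)>n-2$. Then the object is $N$-determined.
\end{theorem}

The version in the main text also covers the borderline case $p(n-r_n)=n-2$. It contains Theorem~\ref{intro:JM} and its sparse variants in all characteristics.

\subsection{Almost formality theorems without vanishing hypotheses}

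The advantage of the later pages is that their vanishing can be proved without computing them. The \emph{level} of a DG $A$-bimodule is the number of steps needed to build it from free bimodules, allowing retracts (Definition~\ref{def:level}). Perfect bimodules have finite level. We write $\level A$ for the level of the diagonal bimodule. It is finite if $A$ is \emph{smooth}, that is, if the diagonal bimodule is perfect, even when $H$ has infinite global dimension. For $\ell\geq1$, put
\[
b(\ell)=\begin{cases}\ell+1&\text{if }\cchar\kk=0,\\
\ell+\lceil \ell/(p-1)\rceil&\text{if }\cchar\kk=p>0.\end{cases}
\]
Thus $b(\ell)=\ell+1$ if $p>\ell$, and $b(\ell)\leq2\ell$ with equality if $p=2$. The following is the main result of this article.

\begin{theorem}[Section~\ref{sec:level}]\label{intro:level}
Let $A$ be a DG algebra, $M$ a DG $A$-bimodule, and $\ell,\ell'\geq1$.
\begin{enumerate}
\item If $\level A\leq\ell$, then $A$ is $b(\ell)$-determined.
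\item If $\level M\leq\ell'$, then $M$ is $(\ell'+1)$-determined.
\item If both conditions hold, then $(A,M)$ is $\max\{b(\ell),\ell+\ell'\}$-determined.
\item If $\level A\leq\ell$ and $M$ is arbitrary, then $M$ is $2\ell$-determined and $(A,M)$ is $(3\ell-1)$-determined.
\end{enumerate}
\end{theorem}

For example, if $\level A\leq\ell$, then $A$ is bimodule right $n$-Calabi--Yau as soon as minimal models of $A[n]$ and of the linear dual of $A$ can be identified up to arity $\ell+1$. This is the recognition problem studied in \cite{JM25b}.

The bounds in the first two statements cannot be lowered in general, and the dependence on the characteristic is unavoidable. Recall that $A$ is \emph{proper} if $H$ has finite total dimension.

\begin{theorem}[Section~\ref{sec:optimal}]\label{intro:optimal}
Let $\ell\geq2$.
\begin{enumerate}
\item Over every field there are a perfect DG bimodule and a smooth and proper DG algebra, each of level at most $\ell$, that are not $\ell$-determined.
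\item Let $\kk$ be a field of characteristic $p$ with a Galois extension of degree $p$, for instance a finite field. Suppose that $p=2$ or that $\ell\equiv1\pmod{2p-2}$. Then there are two smooth and proper DG algebras of level at most $\ell$ that are not quasi-isomorphic and have minimal models that agree in all arities less than $b(\ell)$.
\end{enumerate}
\end{theorem}

We do not know whether $b(\ell)$ is optimal for the remaining values $\ell\geq p$ when $p$ is odd. We make no claim of optimality for statements (3) and (4) of Theorem~\ref{intro:level}.

\subsection{Relation to earlier work}

The closest precedent for Theorem~\ref{intro:level}(1) is due to To\"en \cite[Corollaire~1.3]{Toe09}. He proved that two smooth and proper minimal $A_\infty$-algebras are isomorphic if they agree up to some arity $n(\nu,d)$. Here $\nu$ bounds the dimensions of the graded components, and $d$ bounds a cohomological dimension, which amounts to $\level\leq d+1$. The integer $n(\nu,d)$ comes from a compactness argument and is not explicit. By Theorem~\ref{intro:level} one can take $n(\nu,d)=2d+2$, and $d+2$ in characteristic $0$. Properness is not needed, nor is any hypothesis on the second algebra. By Theorem~\ref{intro:optimal}, for $d\geq1$ no smaller bound that is independent of $\nu$ is valid over all fields, respectively in characteristic $0$. To\"en also treats morphisms and general ground rings, which we do not consider.

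Several ingredients of the proofs are known. In characteristic $0$, the inductive step in Theorem~\ref{intro:pages} is the one that underlies Emprin's obstruction sequences \cite[Section~1.2]{Emp25}. Later pages are also used in Muro's obstruction theory \cite{Mur20}, in Schwarz's existence criterion for Maurer--Cartan elements \cite{Sch22}, and in the formality criteria of \cite{Emp26}. That finite level forces an Adams spectral sequence to collapse goes back to Christensen \cite{Chr98}; we prove the form we need. In our examples, levels are bounded by means of the Jacobian ideal, as in \cite{BFK12}. The need for a larger bound in positive characteristic has a counterpart in the finite determinacy of hypersurface singularities \cite{BGM12}.

\subsection*{Structure of the article}

Section~\ref{sec:complexes} introduces the filtered complexes attached to the three kinds of objects. Theorems~\ref{intro:pages} and~\ref{intro:level} are proved in Sections~\ref{sec:pages} and~\ref{sec:level}. Section~\ref{sec:optimal} contains the examples.

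\subsection*{Conventions}

The field $\kk$ is arbitrary, and unadorned tensor products are taken over it. Differentials raise the degree. DG algebras and their modules are unital, $A^e=A\otimes A^{\mathrm{op}}$, and $\mathrm{D}(R)$ is the derived category of a DG algebra $R$. As in \cite{JM25a}, no unitality is imposed on $A_\infty$-structures.

\section{Cochain complexes of algebras and bimodules}\label{sec:complexes}

In this section we describe the three cases uniformly in terms of coderivations.

\subsection{Structures and gauge isomorphisms}

Let $H$ and $K$ be graded vector spaces, with $K=0$ in case (Alg). Consider the reduced tensor coalgebra on $(H\oplus K)[1]$. Let $T_i$ be the span of the words with exactly $i$ letters in $K[1]$, and let $T=T(H,K)=T_0\oplus T_1$. This is a subcoalgebra. We write $\Delta^{(q)}\colon T\to T^{\otimes q}$ for the iterated coproduct and $\pi$ for the projection onto the words of length one.

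Let $\g$ be the graded Lie algebra of coderivations of $T$ that preserve $T_0$ and $T_1$. Put
\[
\h=\h(H,K)=\begin{cases}\g&\text{in cases (Alg) and (Pair)},\\
\{x\in\g\mid x(T_0)=0\}&\text{in case (Bim)}.\end{cases}
\]
This is a Lie ideal of $\g$. An element $x\in\g$ is determined by $\pi x$, which can be any map that sends $T_0$ to $H[1]$ and $T_1$ to $K[1]$. The restriction $x_n$ of $\pi x$ to the words of length $n$ is the \emph{component of arity $n$}. Likewise, a coalgebra endomorphism $\Phi$ that preserves $T_0$ and $T_1$ is freely determined by $\pi\Phi$, through
\begin{equation}\label{eq:coalgebra}
\Phi=\sum_{q\geq1}(\pi\Phi)^{\otimes q}\Delta^{(q)}.
\end{equation}

Let $L^s$ be the space of linear endomorphisms of $T$ that shorten every word by at least $s$ letters. Then $L^sL^t\subseteq L^{s+t}$, and
\[
F^n=F^n\h\coloneqq\h\cap L^{n-1},\qquad n\geq1,
\]
consists of the elements whose components of arity less than $n$ vanish.

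\begin{definition}
An \emph{$A_\infty$-structure} is an element $m\in\g^1$ with $m^2=0$. It is \emph{minimal} if $m\in L^1$. A \emph{gauge transformation} is a coalgebra automorphism $\Phi\in1+L^1$ of degree $0$ that preserves $T_0$ and $T_1$ and that, in case (Bim), is the identity on $T_0$. A minimal structure $m$ is \emph{$N$-determined} if, for every minimal structure $m'$ with $m'-m\in F^{N+1}\h$, there is a gauge transformation $\Phi$ with $\Phi m'\Phi^{-1}=m$.
\end{definition}

These are the usual $A_\infty$-algebra structures on $H$, together with an $A_\infty$-bimodule structure on $K$, and the usual $A_\infty$-isomorphisms with identity linear part. Gauge transformations preserve the filtration of $\h$, so $N$-determinacy is a gauge invariant.

A DG algebra $A$ and a DG $A$-bimodule $M$ define a structure on $T(A,M)$ with components of arities $1$ and $2$. Homotopy transfer provides a \emph{minimal model}. This is a minimal structure on $T(\Ho(A),\Ho(M))$ with a morphism of DG coalgebras
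\[
\Psi\colon T(\Ho(A),\Ho(M))\longrightarrow T(A,M)
\]
that respects the decompositions and whose linear part selects representing cocycles. In each of the three cases, minimal models are unique up to gauge transformation, and DG objects with gauge isomorphic minimal models are quasi-isomorphic \cite[Section~2]{JM25a}. A DG object is \emph{$N$-determined} if its minimal models are.

\subsection{The spectral sequence}

A structure $m$ makes $\h$ a filtered complex with differential $\partial=[m,-]$. We denote by $E_r^n$ the term of filtration $n$ and total degree $1$ on the $r$-th page of the associated spectral sequence. For $1\leq r\leq n$, the equality $E_r^n=0$ means the following:
\begin{equation}\label{eq:vanishing}
x\in F^n\h^1,\quad\partial x\in F^{n+r}\quad\Longrightarrow\quad x\in\partial(F^{n-r+1}\h^0)+F^{n+1}.
\end{equation}
If $m$ is minimal, the differentials on the first and second pages are induced by $[m_2,-]$ and $[m_3,-]$. This gives the descriptions of $E_2^n$ and $E_3^n$ in the introduction.

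\begin{lemma}\label{lem:invariance}
A DG object and its minimal models have isomorphic terms $E_r^n$, for all $r\geq1$.
\end{lemma}

\begin{proof}
Let $\h_\Psi$ be the complex of coderivations along $\Psi$, subject to the same restrictions as the elements of $\h$ and filtered by arity. Composition with $\Psi$ gives filtered cochain maps
\[
\h(A,M)\longrightarrow\h_\Psi\longleftarrow\h(\Ho(A),\Ho(M)).
\]
On the associated graded complexes, they are obtained from the linear part of $\Psi$ by applying $\otimes$ and $\Hom_\kk$. Hence they induce isomorphisms on the first page, and therefore on all later pages.
\end{proof}

\section{Almost formality theorems on arbitrary pages}\label{sec:pages}

In this section we prove Theorem~\ref{intro:pages}. Fix a minimal structure $m$.

\subsection{Truncated exponentials}

We say that we are in the \emph{modular case} if $\cchar\kk=p>0$ and the object is an algebra or a pair. In the modular case, for $u\in F^2\h^0$, define $\zeta(u)\in\h^1$ by
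\[
\pi\zeta(u)=\sum_{i=1}^{p-1}\frac{1}{i!\,(p-i)!}\,m_2(\pi u^i\otimes\pi u^{p-i})\Delta^{(2)},
\]
where $u^i$ is the $i$-fold composite of the operator $u$. If $u\in L^w$, then $\pi u^i$ vanishes on the words of length at most $iw$, so $\zeta(u)\in F^{pw+2}$. For $p=2$, the element $\zeta(u)$ is the cup square of $u$. Outside the modular case we put $\zeta(u)=0$.

\begin{lemma}\label{lem:exp}
Let $w\geq1$ and $u\in F^{w+1}\h^0$, and suppose that $\partial u\in F^n$. In the modular case, suppose also that $pw\geq n-2$. Then there is a gauge transformation $\Phi\in1+L^w$ such that
\[
\Phi m\Phi^{-1}\equiv m-\partial u-\zeta(u)\pmod{F^{n+1}\h}.
\]
\end{lemma}

\begin{proof}
Put $\varepsilon=1+u$ in case (Bim). In the other two cases, put $\varepsilon=\exp(u)$ in characteristic $0$ and $\varepsilon=\sum_{i<p}u^i/i!$ in characteristic $p$. We have $u\in L^1$ and $\partial u\in L^{n-1}$, so
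\[
[m,u^i]=\sum_{a+b=i-1}u^a(\partial u)u^b\in L^n,\qquad i\geq2.
\]
Therefore
\begin{equation}\label{eq:epsilon}
[m,\varepsilon]\equiv\partial u\pmod{L^n}.
\end{equation}
Note also that $\Phi m\Phi^{-1}-m=-[m,\Phi]\Phi^{-1}$ belongs to $\h$ for every gauge transformation $\Phi$.

In case (Bim) we have $(u\otimes u)\Delta^{(2)}=0$, because one of the two parts of a word in $T$ always lies in $T_0$. Hence $1+u$ is a gauge transformation. In characteristic $0$, so is $\exp(u)$. Outside the modular case we can thus take $\Phi=\varepsilon$.

In the modular case, let $\Phi\in1+L^w$ be the gauge transformation with $\pi\Phi=\pi\varepsilon$. Since $u$ is a coderivation of degree $0$,
\[
\Delta^{(q)}\frac{u^i}{i!}=\sum_{i_1+\dots+i_q=i}\Bigl(\frac{u^{i_1}}{i_1!}\otimes\dots\otimes\frac{u^{i_q}}{i_q!}\Bigr)\Delta^{(q)},\qquad i<p.
\]
Comparison with \eqref{eq:coalgebra} yields
\begin{equation}\label{eq:error}
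\Phi-\varepsilon=\sum_{q\geq2}\ \sum_{\substack{0\leq i_1,\dots,i_q<p\\ i_1+\dots+i_q\geq p}}\Bigl(\frac{\pi u^{i_1}}{i_1!}\otimes\dots\otimes\frac{\pi u^{i_q}}{i_q!}\Bigr)\Delta^{(q)}\in L^{pw}.
\end{equation}
Hence $[m,\Phi-\varepsilon]\in L^{pw+1}\subseteq L^{n-1}$, and $[m,\Phi]\in L^{n-1}$ by \eqref{eq:epsilon}. It follows that $\Phi m\Phi^{-1}-m$ lies in $F^n$, and that its component of arity $n$ is the restriction of $-\pi[m,\Phi]$ to the words of length $n$.

Now $\pi[m,\Phi-\varepsilon]=\pi m(\Phi-\varepsilon)$. A summand of \eqref{eq:error} vanishes on the words of length less than $q+w(i_1+\dots+i_q)$. As $n\leq pw+2$, only the summands with $q=2$ and $i_1+i_2=p$ can contribute in length $n$, and they give $\pi\zeta(u)$. Together with \eqref{eq:epsilon}, this proves the lemma.
\end{proof}

\subsection{The general criterion}

\begin{theorem}\label{thm:pages}
Let $m$ be a minimal structure and $N\geq2$. Suppose that there are integers $1\leq r_n\leq n-1$, for $n>N$, with the following properties.
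\begin{enumerate}
\item The numbers $w_n=n-r_n$ tend to infinity and, in the modular case, satisfy $pw_n\geq n-2$.
\item For every $x\in F^n\h^1$ with $\partial x\in F^{n+r_n}$ there is $u\in F^{w_n+1}\h^0$ such that $x\equiv\partial u+\zeta(u)\pmod{F^{n+1}}$.
\end{enumerate}
Then $m$ is $N$-determined, and the required gauge transformations can be chosen in $1+L^w$, where $w=\min_{n>N}w_n$. Condition \textup{(2)} is equivalent to $E_{r_n}^n=0$, except possibly in the modular case with $pw_n=n-2$.
\end{theorem}

\begin{proof}
The last assertion follows from \eqref{eq:vanishing}, since $\zeta(u)\in F^{n+1}$ outside the stated exception.

Let $m'$ be a minimal structure with $x=m'-m\in F^n\h$ for some $n>N$. The equation $(m+x)^2=0$ gives
\[
\partial x=-x^2\in F^{2n-1}\subseteq F^{n+r_n}.
\]
Choose $u$ as in (2). Since $x$ and $\zeta(u)$ lie in $F^n$, so does $\partial u$. Let $\Phi_n\in1+L^{w_n}$ be given by Lemma~\ref{lem:exp}. Then
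\[
\Phi_nm'\Phi_n^{-1}=\Phi_nm\Phi_n^{-1}+\Phi_nx\Phi_n^{-1}\equiv m-\partial u-\zeta(u)+x\equiv m\pmod{F^{n+1}\h}.
\]
We apply this step for $n=N+1,N+2,\dots$, each time to the structure produced by the previous step. The map $\Phi_n$ fixes the words of length at most $w_n$, and $w_n\to\infty$. Hence the composites $\Phi_n\cdots\Phi_{N+1}$ are eventually constant on each word. Their limit is a gauge transformation $\Phi\in1+L^w$ with $\Phi m'\Phi^{-1}=m$.
\end{proof}

\begin{remark}\label{rmk:recover}
The uniqueness theorems for algebras, bimodules and pairs in \cite[Sections~5 and~6]{JM25a} are special cases of Theorem~\ref{thm:pages}.

For the intrinsic formality theorems, take $N=r_n=2$.

For the almost formality theorems, suppose that $H$ and $K$ are concentrated in degrees divisible by $d\geq1$, and take $N=d+2$. If $d\nmid n-2$, then $\h^1$ has no component of arity $n$, and we take $r_n=1$. If $n=id+2$ with $i\geq2$, we take $r_n=d+2$; the term $E_{d+2}^n$ is the Massey cohomology group of \cite{JM25a}. Here $w_n=(i-1)d$, so $pw_n\geq n-2$, with equality only for $p=i=2$. In that case $\zeta$ is the cup square that \cite{JM25a} adds to the differential. Finally, the hypothesis on universal Massey products in \cite{JM25a} says that $m'_{d+2}-m_{d+2}=[m_2,u]$ for some $u\in\h^0$ of arity $d+1$. One application of Lemma~\ref{lem:exp} then makes the two operations equal.
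\end{remark}

\section{Algebras and bimodules of finite level}\label{sec:level}

In this section we verify the hypotheses of Theorem~\ref{thm:pages} for objects of finite level, and deduce Theorem~\ref{intro:level}.

\subsection{Levels and vanishing}

\begin{definition}\label{def:level}
Let $R$ be a DG algebra. An object of $\mathrm{D}(R)$ has \emph{level at most $1$} if it is a retract of a direct sum, possibly infinite, of shifts of $R$. For $\ell\geq2$, it has \emph{level at most $\ell$} if it is a retract of an object $Y$ in a triangle $Y'\to Y\to Y''\to Y'[1]$ with $\level Y'\leq\ell-1$ and $\level Y''\leq1$. For DG $A$-bimodules we take $R=A^e$.
\end{definition}

A morphism in $\mathrm{D}(R)$ is a \emph{ghost} if it vanishes on cohomology. We use two standard facts, see \cite[Section~3]{Chr98}. Level is subadditive in triangles. A composite of $\ell$ ghosts whose source has level at most $\ell$ is zero; this is the \emph{ghost lemma}.

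\begin{lemma}\label{lem:syzygy}
Let $P$ be a DG $R$-module of level at most $\ell$, with submodules $0=P_{-1}\subseteq P_0\subseteq P_1\subseteq\cdots$. Suppose that, for all $s\geq0$, the module $P_s/P_{s-1}$ has level at most $1$ and the projection $P/P_{s-1}\to P/P_s$ is a ghost. Then $P$ is a retract of $P_{\ell-1}$ in $\mathrm{D}(R)$, and the projections
\[
P/P_{s-1}\longrightarrow P/P_{s+\ell-1},\qquad s\geq0,
\]
vanish in $\mathrm{D}(R)$.
\end{lemma}

\begin{proof}
For $s=0$ the projection vanishes by the ghost lemma. Hence the inclusion $P_{\ell-1}\to P$ has a section $\sigma$ in $\mathrm{D}(R)$. It suffices to prove that $\level(P/P_0)\leq\ell$, for we can then replace $P$ by $P/P_0$ and iterate.

The difference between $\sigma|_{P_0}$ and the inclusion $P_0\to P_{\ell-1}$ becomes zero in $P$, so it factors through $(P/P_{\ell-1})[-1]$. Its composite with $P_{\ell-1}\to P_\ell$ therefore factors through the ghost $(P/P_{\ell-1})[-1]\to(P/P_\ell)[-1]$, and vanishes because $\level P_0\leq1$. Thus the composite $\tau\colon P\to P_{\ell-1}\to P_\ell$ restricts to the inclusion on $P_0$.

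Complete $(1_{P_0},\tau)$ to a morphism of triangles, with third component $P/P_0\to P_\ell/P_0$. Composing with the morphism induced by $P_\ell\subseteq P$, we obtain an endomorphism of the triangle $P_0\to P\to P/P_0\to P_0[1]$ whose first two components are identities. Its third component is then invertible. Hence $P/P_0$ is a retract of $P_\ell/P_0$, which has level at most $\ell$.
\end{proof}

\begin{proposition}\label{prop:vanishing}
Suppose that $\level A\leq\ell$ in case \textup{(Alg)}, or that $\level M\leq\ell$ in case \textup{(Bim)}. Then $E_{\ell+1}^n=0$ for all $n\geq\ell+2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:invariance}, we may work with the complex $\h$ of the DG object itself. Let $\mathrm{Bar}(A)=\bigoplus_{s\geq0}A\otimes A[1]^{\otimes s}\otimes A$ be the bar resolution. Put
\[
P=\mathrm{Bar}(A)\simeq A,\qquad\text{respectively}\qquad P=\mathrm{Bar}(A)\otimes_AM\otimes_A\mathrm{Bar}(A)\simeq M,
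\]
and let $P_s$ be spanned by the tensors with at most $s$ factors $A[1]$. Each $P_s/P_{s-1}$ has the form $A\otimes V\otimes A$ for a complex of vector spaces $V$, so it has level at most $1$.

Insertion of the unit, on one side and then on the other in case (Bim), gives the usual $\kk$-linear homotopy $h$ between $1_P$ and a map with image in $P_0$. It satisfies $h(P_{s-1})\subseteq P_s$, so it induces a $\kk$-linear null-homotopy of $P/P_{s-1}\to P/P_s$. Thus Lemma~\ref{lem:syzygy} applies to $P$.

For $n\geq1$, the standard identifications of complexes
\[
F^n\h\cong\Hom_{A^e}(P/P_{n-1},A)[1],\qquad\text{respectively}\qquad F^n\h\cong\Hom_{A^e}(P/P_{n-2},M),
\]
turn the inclusions of the filtration into the maps induced by the projections. The bimodules $P/P_s$ are semi-free, so these complexes compute morphisms in $\mathrm{D}(A^e)$. We conclude that
\begin{equation}\label{eq:exponent}
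\Ho(F^{n+\ell}\h)\longrightarrow\Ho(F^n\h)\quad\text{is zero for all }n\geq1.
\end{equation}

Let $n\geq\ell+2$, and let $x\in F^n\h^1$ satisfy $\partial x\in F^{n+\ell+1}$. By \eqref{eq:exponent}, there is $x'\in F^{n+1}$ with $\partial x=\partial x'$. Then $x-x'$ is a cocycle in $F^n$. By \eqref{eq:exponent} again, $x-x'=\partial u$ for some $u\in F^{n-\ell}$. This is \eqref{eq:vanishing} for $r=\ell+1$.
\end{proof}

\subsection{Algebras}

\begin{theorem}\label{thm:algebras}
Let $A$ be a DG algebra with $\level A\leq\ell$, and let $N\geq b(\ell)$. Then $A$ is $N$-determined, by means of gauge transformations in $1+L^{N-\ell}$.
\end{theorem}

\begin{proof}
Take $r_n=\ell+1$ for $n>N$, so that $w_n=n-\ell-1\geq N-\ell\geq1$. In characteristic $p$ we have $(p-1)w_n\geq\ell$ by the definition of $b(\ell)$, and hence $pw_n\geq w_n+\ell=n-1$. The claim follows from Proposition~\ref{prop:vanishing} and Theorem~\ref{thm:pages}.
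\end{proof}

\subsection{Bimodules}

\begin{theorem}\label{thm:bimodules}
Let $A$ be any DG algebra and $M$ a DG $A$-bimodule with $\level M\leq\ell'$. Then $M$ is $(\ell'+1)$-determined.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:vanishing} and Theorem~\ref{thm:pages} with $N=r_n=\ell'+1$. Case (Bim) is never modular.
\end{proof}

\subsection{Algebra-bimodule pairs}

\begin{theorem}\label{thm:pairs}
If $\level A\leq\ell$ and $\level M\leq\ell'$, then $(A,M)$ is $N$-determined for $N=\max\{b(\ell),\ell+\ell'\}$.
\end{theorem}

\begin{proof}
Let $m$ be a minimal model of the pair, and let $m'$ be a minimal structure with $m'-m\in L^N$. Their restrictions to $T_0$ are the underlying algebra structures. By Theorem~\ref{thm:algebras}, some gauge transformation $\Phi\in1+L^{N-\ell}\subseteq1+L^{\ell'}$ of $T_0$ conjugates $m'|_{T_0}$ to $m|_{T_0}$. Extend $\Phi$ to $T$ by setting $\pi\Phi=\pi$ on $T_1$. The extension still lies in $1+L^{\ell'}$.

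Put $m''=\Phi m'\Phi^{-1}$. Since $m'\in L^1$, we have $m''-m'\in L^{\ell'+1}$. Since $N\geq\ell'+1$, it follows that $m''-m\in L^{\ell'+1}$. Moreover, $m''-m$ vanishes on $T_0$. Thus $m$ and $m''$ are bimodule structures over the same algebra that agree up to arity $\ell'+1$. They are gauge isomorphic by Theorem~\ref{thm:bimodules}.
\end{proof}

\begin{corollary}
Let $\level A\leq\ell$ and let $M$ be any DG $A$-bimodule. Then $M$ is $2\ell$-determined and $(A,M)$ is $(3\ell-1)$-determined.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:syzygy}, the diagonal bimodule is a retract of $P_{\ell-1}\subseteq\mathrm{Bar}(A)$. Hence $M$ is a retract of $P_{\ell-1}\otimes_AM\otimes_AP_{\ell-1}$ in $\mathrm{D}(A^e)$. The number of factors $A[1]$ filters the latter bimodule with $2\ell-1$ subquotients of the form $A\otimes V\otimes A$. Thus $\level M\leq2\ell-1$. Now apply Theorems~\ref{thm:bimodules} and~\ref{thm:pairs}, and note that $b(\ell)\leq2\ell\leq3\ell-1$.
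\end{proof}

\section{Optimality of the bounds}\label{sec:optimal}

In this section we prove Theorem~\ref{intro:optimal}. Fix $\ell\geq2$.

\subsection{Examples over an arbitrary field}

\begin{proposition}
There is a perfect DG bimodule of level at most $\ell$ that is not $\ell$-determined.
\end{proposition}

\begin{proof}
Let $D=\kk[t]/(t^2)$ and $A=D\times\kk$, both in degree $0$. We regard left $D$-modules as $A$-bimodules on which $A$ acts on the right through $\kk$. Then $D$ is a direct summand of $A^e$. The complex
\[
M=(D\xrightarrow{\,t\,}D\xrightarrow{\,t\,}\cdots\xrightarrow{\,t\,}D)
\]
with $\ell$ terms is therefore perfect, of level at most $\ell$. Its cohomology consists of two copies of $\kk$ whose degrees differ by $\ell-1$. Since $m_n$ has degree $2-n$, it vanishes for $3\leq n\leq\ell$. But $M$ is not quasi-isomorphic to $\Ho(M)$, because $\kk$ is not a perfect $D$-module.
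\end{proof}

\begin{proposition}
There is a smooth and proper DG algebra of level at most $\ell$ that is not $\ell$-determined.
\end{proposition}

\begin{proof}
Consider the path algebra of the linearly oriented quiver with $\ell$ vertices. Let $S_1,\dots,S_\ell$ be its simple modules and $S_0$ its indecomposable projective-injective module. Let $A$ be the derived endomorphism algebra of $S_0\oplus\dots\oplus S_\ell$. Then $H=\Ho(A)$ is the path algebra of an oriented cycle with $\ell+1$ vertices, modulo the paths of length two.

Choose a minimal model that is strictly unital over $\kk^{\ell+1}$. For $n\geq3$, the operation $m_n$ sends a path of $n$ arrows to a combination of vertices and arrows with the same endpoints. It can therefore be non-zero only if $n\equiv0,1\pmod{\ell+1}$. In particular, $m_n=0$ for $3\leq n\leq\ell$.

Let $e\in A$ be the idempotent of $S_1\oplus\dots\oplus S_\ell$. The cohomology of $eAe$ is the path algebra of a linear quiver with $\ell$ vertices, modulo the paths of length two. By the same argument, $eAe$ is formal. The minimal projective bimodule resolution of its cohomology has $\ell$ terms, indexed by the paths of lengths $0,\dots,\ell-1$. The simple modules generate the derived category, so $Ae\otimes^{\mathbb{L}}_{eAe}eA\simeq A$. Inducing the resolution to $A$ shows that $A$ is smooth and that $\level A\leq\ell$.

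Over a smooth DG algebra, every DG module with finite-dimensional cohomology is perfect. The simple $H$-modules have infinite minimal resolutions, so they are not perfect. Hence $H$ is not smooth, and $A$ is not quasi-isomorphic to it.
\end{proof}

\subsection{Graded matrix factorisations}

Let $S=\kk[y,z]$, with $\deg y=1$ and $\deg z>0$, and let $W\in S$ be a non-zero homogeneous polynomial of degree $q>0$. Put $\Gamma=\ZZ^2/\ZZ(2,-q)$, and place the polynomials of degree $i$ in $\Gamma$-degree $(0,i)$. The parity of $(t,i)\in\Gamma$ is that of $t$. A \emph{matrix factorisation} is a finitely generated $\Gamma$-graded free $S$-module with an endomorphism $\delta$ of degree $(1,0)$ such that $\delta^2=W$.

The homotopy category of matrix factorisations is equivalent to the bounded derived category of finitely generated graded $S/(W)$-modules modulo the perfect complexes \cite[Section~3]{Orl09}. It is a Krull--Schmidt category, so its idempotents split.

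If $W=\sum x_iv_i$ with $(x_i)$ a homogeneous regular sequence, the \emph{Koszul factorisation} is
\[
X=S\otimes\Lambda(\theta_1,\theta_2,\dots),\qquad\delta=\sum(x_i\theta_i^*+v_i\theta_i),
\]
where $\theta_i$ acts by exterior multiplication and $\theta_i^*$ by contraction. In $\End_S(X)$ the differential $d=[\delta,-]$ satisfies $d\theta_i=x_i$ and $d\theta_i^*=v_i$. For every matrix factorisation $Y$, evaluation at the top exterior form is, up to a shift, a quasi-isomorphism
\begin{equation}\label{eq:koszul}
\Hom_S(X,Y)\simeq Y/(x_1,x_2,\dots)Y;
\end{equation}
compare \cite{Dyc11}.

Let $X$ be a matrix factorisation and $B=\End_S(X)$, a $\Gamma$-graded DG algebra. The \emph{covering} of a $\Gamma$-graded complex $U$ is the $\ZZ$-graded complex of matrices
\[
\widetilde U^t=\bigoplus_{0\leq i,i'<q}U^{(t,i'-i)}.
\]
Then $A=\widetilde B$ is an ordinary DG algebra, namely the endomorphism DG algebra of $G=\bigoplus_{0\leq i<q}X(0,i)$. Covering is exact and sends the diagonal $B$-bimodule to the diagonal $A$-bimodule. It sends each shift of $B\otimes B$ to a finite direct sum of shifts of the bimodules $Ae_i\otimes e_{i'}A$, where the $e_i$ are the diagonal idempotents. We suppress shifts by elements of $\Gamma$ from now on.

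\begin{lemma}\label{lem:mf}
In this setting, the following statements hold.
\begin{enumerate}
\item If $\partial W/\partial z=\pm y^c$, then $B\to B/y^cB$ has a retraction in the derived category of $\Gamma$-graded DG $B$-bimodules.
\item If $A$ is smooth and proper, then the total cohomologies of the perfect $A$-modules, graded by parity, are precisely the spaces $\Ho(\Hom_S(X,Y))$ with $Y$ a matrix factorisation.
\item Suppose that $W$ and $X$ are defined over $Q=\kk[\alpha,\beta]$, with an additional weight grading for which $\wt\alpha,\wt\beta>0$ and $\wt\delta=-1$. Suppose that $B$ has a homogeneous $Q$-linear contraction onto a free $Q$-module with zero differential and with a basis of weight $0$. Then the specialisations of $A$ at $(\alpha,\beta)=(a,1)$, $a\in\kk$, have minimal models that agree in the arities less than $\wt\alpha+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a homogeneous basis of $X$, and let $D$ be the derivation of $B$ that applies $\partial/\partial z$ to matrix entries. Then $[D,d]=[D\delta,-]$ and $d(D\delta)=DW=\pm y^c$. Regard $D$ and $D\delta$ as Hochschild cochains of arities $1$ and $0$. For a suitable choice of sign, the coboundary of $D\pm D\delta$ is the cochain $\pm y^c$ of arity $0$. Hence $y^c\colon B\to B$ vanishes in the derived category of bimodules. Its cone is $B/y^cB$.

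(2) The functor $\Hom(G,-)$ identifies the thick subcategory generated by $G$ with the category of perfect $A$-modules, because idempotents split. For any $Y$, the total cohomology of $\Hom(G,Y)$ is $\Ho(\Hom_S(X,Y))$. This is a finitely generated $S$-module on which $S$ acts through $\Ho(B)$, so it is finite-dimensional. Since $A$ is smooth, $\Hom(G,Y)$ is perfect.

(3) The product has weight $0$ and the contracting homotopy has weight $1$. Each term in the tree formula for the transferred operation $m_n$ contains $n-2$ homotopies. Hence the structure constants of $m_n$ are elements of $Q$ of weight $n-2$, and they do not involve $\alpha$ if $n-2<\wt\alpha$. The tree formula commutes with specialisation and with covering.
\end{proof}

\subsection{Examples in positive characteristic}

Suppose that $\kk$ has characteristic $p$ and a Galois extension of degree $p$. By Artin--Schreier theory, there is $a_1\in\kk$ such that $t^p-t-a_1$ is irreducible.

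\begin{proposition}
Theorem~\ref{intro:optimal}\textup{(2)} holds for $\ell=2(p-1)j+1$, $j\geq1$.
\end{proposition}

\begin{proof}
Here $b(\ell)=2pj+2$. Let $\deg z=j$ and
\[
f=z^p-\beta y^{(p-1)j}z-\alpha y^{pj},\qquad W=yf,\qquad\delta=y\theta^*+f\theta.
\]
Let $A_a$ be the DG algebra attached to this Koszul factorisation at $(\alpha,\beta)=(a,1)$. We show that $A_0$ and $A_{a_1}$ have the required properties.

\emph{Minimal models.} As a complex, $B$ is the Koszul complex of the regular sequence $y,f$. It is thus a finite resolution of the free $Q$-module $Q[z]/(z^p)$ by free $Q$-modules, and so it contracts homogeneously onto that module. In particular, each specialisation has cohomology $\kk[z]/(z^p)$, which is finite-dimensional and even. Take the weights
\[
\wt y=-2,\quad\wt z=0,\quad\wt\theta=-1,\quad\wt\beta=2(p-1)j,\quad\wt\alpha=2pj.
\]
By Lemma~\ref{lem:mf}(3), the algebras $A_a$ have minimal models that agree in the arities less than $b(\ell)$.

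\emph{Level.} Specialise at $(a,1)$ and put $c=(p-1)j+1$. Then $\ell=2c-1$ and $\partial W/\partial z=-y^c$. Let $V=X/yX$, which is the complex $z^p\colon\kk[z]\to\kk[z]\theta$, and let $V^\vee=\Hom_{\kk[z]}(V,\kk[z])$. The cohomologies of the left DG $B$-module $V$ and of the right DG $B$-module $V^\vee$ are free of rank one over $\Ho(B)$. The first is generated in odd degree and the second in even degree. Hence $V\otimes V^\vee$ is quasi-isomorphic to a free bimodule on one odd generator.

Since $B/yB=V\otimes_{\kk[z]}V^\vee$, there is an exact sequence of DG bimodules
\[
0\longrightarrow V\otimes V^\vee\xrightarrow{\ z\otimes1-1\otimes z\ }V\otimes V^\vee\longrightarrow B/yB\longrightarrow0.
\]
Let $\iota$ be the composite of its last map with $y^{c-1}\colon B/yB\to B/y^cB$. The cone of $\iota$ is an extension of $B/y^{c-1}B$ by a free bimodule of rank one. It is therefore built from $2(c-1)+1=\ell$ free bimodules of rank one.

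Let $\rho\colon B/y^cB\to B$ be the retraction given by Lemma~\ref{lem:mf}(1). As $\Ho(B)$ is even, $\rho\iota=0$. Thus $\rho$ factors through the cone of $\iota$, and $B$ is a retract of this cone. Passing to coverings, we see that $A_a$ is smooth and that $\level A_a\leq\ell$.

\emph{Euler characteristics.} Let $\chi(Y)$ be the Euler characteristic of $\Ho(\Hom_S(X,Y))$ with respect to parity. By Lemma~\ref{lem:mf}(2), the set of values of $\chi$ is a quasi-isomorphism invariant of $A_a$. For $a=0$, the polynomial $z$ divides $f$, and the factorisation $W=z\cdot(W/z)$ has $\chi=\pm1$ by \eqref{eq:koszul}.

For $a=a_1$, the polynomial $f$ is irreducible, so the homogeneous prime ideals of $R=S/(W)$ are $(y)$, $(f)$ and $(y,z)$. We view $\chi$ as an additive function on finitely generated graded $R$-modules. It is invariant under change of grading and vanishes on $R$. We have $\chi(R/(y))=\pm\chi(X)=\pm p$. The exact sequences
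\[
0\to R/(y)\xrightarrow{f}R\to R/(f)\to0,\qquad0\to R/(y)\xrightarrow{z}R/(y)\to\kk\to0
\]
give $\chi(R/(f))=\mp p$ and $\chi(\kk)=0$. Every finitely generated graded $R$-module has a finite filtration with subquotients of these three kinds, so all values of $\chi$ are divisible by $p$. Hence $A_0$ and $A_{a_1}$ are not quasi-isomorphic.
\end{proof}

\begin{proposition}
Theorem~\ref{intro:optimal}\textup{(2)} holds for $p=2$ and all $\ell\geq2$.
\end{proposition}

\begin{proof}
Here $b(\ell)=2\ell$. Let $\deg z=\ell$ and
\[
W=z^2+\beta y^\ell z+\alpha y^{2\ell},\qquad\delta=y\theta_1^*+z\theta_2^*+\alpha y^{2\ell-1}\theta_1+(z+\beta y^\ell)\theta_2.
\]
We define $A_a$ as before and follow the same three steps.

\emph{Minimal models.} The elements
\[
\xi_1=\theta_1^*+\alpha y^{2\ell-2}\theta_1,\qquad\xi_2=\theta_2^*+\theta_2+\beta y^{\ell-1}\theta_1
\]
are cocycles. As a complex, $B$ is the tensor product of the Koszul complex of $y,z$ with the span of $1,\xi_1,\xi_2,\xi_1\xi_2$, so it contracts homogeneously onto this span. Take the weights
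\[
\wt y=\wt z=-1,\quad\wt\theta_i=0,\quad\wt\beta=\ell-1,\quad\wt\alpha=2\ell-2.
\]
The $\xi_i$ have weight $0$. By Lemma~\ref{lem:mf}(3), the proper DG algebras $A_a$ have minimal models that agree in the arities less than $2\ell$.

\emph{Level.} Specialise at $(a,1)$. Modulo $y$ we have $\xi_1=\theta_1^*$, $\xi_2=\theta_2^*+\theta_2$ and $\delta=z\xi_2$. Hence
\[
\Ho(B/yB)=\End_\kk(\Lambda(\theta_1))\otimes C,\qquad C=\kk[\xi_2]/(\xi_2^2-1),
\]
and $\Ho(B)$ maps isomorphically onto the subalgebra $\Lambda(\theta_1^*)\otimes C$. The first tensor factor is the free $\Lambda(\theta_1^*)$-bimodule on $\theta_1$. Therefore $\Ho(B/yB)$ is a shift of $\Ho(B)\otimes_C\Ho(B)$.

The unit $\xi_2$ has degree $(1,-\ell)$ and $q=2\ell$, so $\widetilde C$ is a product of graded algebras of $2\times2$ matrices. All graded $\widetilde C$-bimodules are thus projective. The covering of any shift of $\Ho(B/yB)$ is induced from a finite-dimensional one, so it is a finitely generated projective $\Ho(A_a)$-bimodule. Consequently, the covering of any shift of $B/yB$ is perfect, of level at most $1$.

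Now $\partial W/\partial z=y^\ell$, and $B/y^\ell B$ is filtered by $\ell$ shifts of $B/yB$. By Lemma~\ref{lem:mf}(1), the algebra $A_a$ is smooth and $\level A_a\leq\ell$.

\emph{Perfect modules.} Every matrix factorisation is homotopy equivalent to one, $Y$, whose differential has entries in $(y,z)$. By \eqref{eq:koszul}, the dimension of $\Ho(\Hom_S(X,Y))$ is then the rank of $Y$. By Lemma~\ref{lem:mf}(2), the algebra $A_a$ has a perfect module with two-dimensional cohomology if and only if $W$ is a product of two non-constant homogeneous polynomials. This holds for $a=0$ and fails for $a=a_1$. Hence $A_0$ and $A_{a_1}$ are not quasi-isomorphic.
\end{proof}

\end{document}
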